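\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title{A short proof that diagram groups without $\mathbb{Z}^2$ are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof that every diagram group with no subgroup isomorphic to $\mathbb{Z}^2$ is free. Finite generation is not assumed. For a suitable spanning tree of the Squier complex, each defining relation of the group either kills a generator or identifies two generators.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\hspace{0.6cm} Finitely generated free groups are hyperbolic, and hyperbolic groups have no subgroup isomorphic to $\mathbb{Z}^2$. For groups in general neither implication can be reversed, but for \textit{diagram groups} both can. The first result in this direction was obtained by Guba and Sapir, from their study of the homology of these groups:

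\medskip \noindent
\textbf{Theorem:} [GS06, Theorem 9.14] \textit{A diagram group over a complete directed 2-complex is free as soon as it has no subgroup isomorphic to $\mathbb{Z}^2$.}

\medskip \noindent
In the preprint [Gen15], Genevois stated the same result for all diagram groups. His argument describes the hyperplanes of Farley's CAT(0) cube complex and their stabilizers, builds an action on a tree, and applies Bass--Serre theory and Grushko's theorem. It treats one finitely generated subgroup at a time, so it yields local freeness, which is weaker than freeness (consider $\mathbb{Q}$). The journal version announces the result for finitely generated groups, and his later survey records it as follows:

\medskip \noindent
\textbf{Theorem:} [Gen25, Theorem 2.24] \textit{If a diagram group has no subgroup isomorphic to $\mathbb{Z}^2$, then all its finitely generated subgroups are free.}

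\medskip \noindent
Here we prove the unrestricted statement by a direct argument on words.

\medskip \noindent
\textbf{Main Theorem:} \textit{Let $G$ be a diagram group, finitely generated or not. Then $G$ is free exactly when it has no subgroup isomorphic to $\mathbb{Z}^2$.}

\medskip \noindent
\textbf{Corollary:} \textit{A diagram group which is hyperbolic, or locally free, is free.}

\medskip \noindent
We view diagram groups as fundamental groups of Squier complexes, and use only two basic facts about them: they are torsion-free, and $D(\mathcal{P},u) \times D(\mathcal{P},v)$ embeds into $D(\mathcal{P},uv)$. The only other tool is the presentation of a fundamental group given by a spanning tree.

Two ideas in the proof are due to Genevois. The letter that we call the \textit{pivot} is singled out, for the base word, in the proof of [Gen15, Lemma 4.2]. The edges which involve the pivot are those dual to the \textit{left hyperplanes} of [Gen18, Section 5.1], which is the closest earlier work. There he shows that left hyperplanes are clean and do not meet (our Lemma 2.4 is the counterpart of his Lemma 5.6), and he cuts along them to obtain a graph of spaces [Gen18, Theorem 5.8]. The Main Theorem could also be derived from that decomposition, although we know of no place where this is done. Our contribution is to notice that in the absence of $\mathbb{Z}^2$ all the other edges can be killed at once, after which freeness is visible in the presentation. Hyperplanes, nonpositive curvature and graphs of groups are not needed, and the proof uses no result of [Gen15] or [Gen18].

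\medskip \noindent
Section 1 recalls the definitions. The whole proof is in Sections 2 and 3. In Section 4, we use it to compute the ranks of some free diagram groups.

\medskip
In outline, the argument is the following. Read a word equal to the base word from left to right, and call pivot the first letter at which the diagram group of the prefix becomes non-trivial. The part of the word before the pivot has trivial diagram group. So does the part after it, for otherwise we would find $\mathbb{Z}^2$. Hence a loop in the Squier complex which never touches the pivot is null-homotopic, and the edges avoiding the pivot may be set equal to $1$. A square consists of two rewritings at disjoint places, and they cannot both touch the pivot. Its relation $ef'=fe'$ therefore becomes $e=e'$ or $f=f'$.

\section{Preliminaries}

\noindent
\textbf{1.1. Squier complexes.} Let $\mathcal{P}= \langle \Sigma \mid \mathcal{R} \rangle$ be a semigroup presentation, where $\Sigma$ and $\mathcal{R}$ have arbitrary cardinality. Both sides of each relation are non-empty, and as usual $\mathcal{R}$ never contains both $p=q$ and $q=p$. Other words over $\Sigma$ are allowed to be empty. We write $u \sim v$ if $u$ can be turned into $v$ by applying relations; this is a congruence.

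The \textit{Squier complex} $S(\mathcal{P})$ is the following 2-complex.
\begin{itemize}
\item Its vertices are the words over $\Sigma$.
\item For all words $x,y$ and each relation $p=q$ in $\mathcal{R}$, there is an edge $(x,p \to q,y)$, oriented from $xpy$ to $xqy$.
\item For all words $x,y,z$ and relations $p=q$, $r=s$ in $\mathcal{R}$, there is a square between the paths $ef'$ and $fe'$, where
\begin{equation}\label{square}
\begin{aligned}
e &=(x,p \to q,yrz), \qquad & f &=(xpy,r \to s,z), \\
e' &=(x,p \to q,ysz), \qquad & f' &=(xqy,r \to s,z).
\end{aligned}
\end{equation}
\end{itemize}
Higher cubes are often added, but they do not affect fundamental groups. Paths may cross edges in either direction, so the vertices of the component $S(\mathcal{P},w)$ containing $w$ are the words $w' \sim w$. Because of the squares, two consecutive steps of a path which rewrite disjoint subwords can be exchanged without changing its homotopy class. Multiplication by a fixed word, on the left or on the right, is a cellular map from $S(\mathcal{P})$ to itself.

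\medskip \noindent
\textbf{1.2. Diagram groups.} The \textit{diagram group} $D(\mathcal{P},w)$ is $\pi_1(S(\mathcal{P}),w)$. By [GS97, Theorem 6.1], this agrees with its definition as the group of reduced $(w,w)$-diagrams over $\mathcal{P}$. The empty word is an isolated vertex, so its group is trivial. We need two standard facts.

\medskip \noindent
\textbf{Fact 1.2.1:} [GS97] \textit{For all words $u,v$, the group $D(\mathcal{P},u) \times D(\mathcal{P},v)$ embeds into $D(\mathcal{P},uv)$.}

\medskip \noindent
The homomorphism places two diagrams side by side. It is injective because the two diagrams share only a vertex, so that no new dipole is created.

\medskip \noindent
\textbf{Fact 1.2.2:} [GS97, Theorem 15.11] \textit{Diagram groups are torsion-free.}

\section{Lateral edges of Squier complexes}

\noindent
In this section, $w$ is a word such that $D(\mathcal{P},w)$ is non-trivial and has no subgroup isomorphic to $\mathbb{Z}^2$.

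\medskip \noindent
\textbf{Definition 2.1:} A word $u$ is \textit{rigid} if $D(\mathcal{P},u)= \{1\}$.

\medskip \noindent
\textbf{Lemma 2.2:}
\begin{itemize}
\item[(i)] \textit{If $u$ is rigid and $u' \sim u$, then $u'$ is rigid.}
\item[(ii)] \textit{A prefix of a rigid word is rigid.}
\item[(iii)] \textit{If $uv \sim w$, then $u$ or $v$ is rigid.}
\end{itemize}

\noindent
\textbf{Proof.} Assertion (i) is a change of base point, and (ii) follows from Fact 1.2.1. If neither $u$ nor $v$ is rigid, both of their groups contain $\mathbb{Z}$ by Fact 1.2.2. Then $D(\mathcal{P},uv)$ contains $\mathbb{Z}^2$ by Fact 1.2.1, which proves (iii). $\square$

\medskip \noindent
The empty word is rigid, and no vertex of $S(\mathcal{P},w)$ is. By (ii), each vertex therefore has a \textit{unique} factorization
\begin{center}
$uav$, \quad where $a$ is a letter, $u$ is rigid and $ua$ is not.
\end{center}
We call this occurrence of $a$ the \textit{pivot} of the vertex. By (iii), $v$ is rigid too.

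\medskip \noindent
\textbf{Definition 2.3:} An edge $(x,p \to q,y)$ of $S(\mathcal{P},w)$ is \textit{lateral} if $xp$ is rigid or $x$ is not rigid.

\medskip \noindent
The first alternative says that the subword $p$ lies to the left of the pivot of $xpy$, and the second that it lies to the right. Since $xp \sim xq$, they say the same about $q$ in $xqy$. Thus, seen from either endpoint, an edge is lateral exactly when the subword it rewrites does not contain the pivot.

\medskip \noindent
\textbf{Lemma 2.4:} \textit{Every square of $S(\mathcal{P},w)$ has two opposite sides which are lateral.}

\medskip \noindent
\textbf{Proof.} Use the notation (\ref{square}). If $xp$ is rigid, then $e$ and $e'$ are lateral. Otherwise, neither $xpy$ nor $xqy$ is rigid, by (i) and (ii), so $f$ and $f'$ are lateral. $\square$

\medskip \noindent
\textbf{Lemma 2.5:} \textit{Every loop made of lateral edges is null-homotopic in $S(\mathcal{P},w)$.}

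\medskip \noindent
\textbf{Proof.} Let the loop $\gamma$ start at $uav$, with pivot $a$. If $u' \sim u$ and $v' \sim v$, then by (i) the displayed $a$ is also the pivot of $u'av'$. So the lateral edges at $u'av'$ are those which rewrite a subword of $u'$ or of $v'$. By induction, $\gamma$ visits vertices
\begin{center}
$uav=u_0av_0, \ u_1av_1, \ \ldots, \ u_nav_n=uav$,
\end{center}
where the displayed $a$ is always the pivot and each step applies a relation to one of the two outer factors. Uniqueness of the pivot gives $u_n=u$ and $v_n=v$. Hence the steps on the left form a loop $\alpha$ based at $u$, and the steps on the right form a loop $\beta$ based at $v$.

Left and right steps can be exchanged, so $\gamma$ is homotopic to the translate $\alpha av$ of $\alpha$, followed by the translate $ua \beta$ of $\beta$. As $u$ and $v$ are rigid, $\alpha$ and $\beta$ are null-homotopic, and so are their translates. $\square$

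\section{Main theorem}

\noindent
\textbf{Theorem 3.1:} \textit{For every semigroup presentation $\mathcal{P}$ and every word $w$, the group $G=D(\mathcal{P},w)$ is free exactly when it has no subgroup isomorphic to $\mathbb{Z}^2$.}

\medskip \noindent
\textbf{Proof.} Abelian subgroups of free groups are cyclic, which gives one implication. Conversely, assume that $G$ does not contain $\mathbb{Z}^2$. The trivial group is free, so we may assume $G \neq \{1\}$ and use Section 2.

Let $L$ be the graph formed by all the vertices of $S(\mathcal{P},w)$ and the lateral edges. Choose a spanning tree in each component of $L$, and extend this forest to a spanning tree $T$ of the 1-skeleton of $S(\mathcal{P},w)$. Then $G$ has the usual presentation whose generators are the edges, with a relation $e=1$ for each edge of $T$ and a relation $ef'=fe'$ for each square.

The path in $T$ between the endpoints of a lateral edge lies in $L$. By Lemma 2.5, it is homotopic to that edge relative to the endpoints. So every lateral edge equals $1$ in $G$, and we add these relations to the presentation. By Lemma 2.4, the relation of each square now reduces to $e=e'$ or to $f=f'$.

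Each relation of the resulting presentation either kills a generator or identifies two generators. Therefore $G$ is free, with a basis given by the classes of identified edges which contain no edge of $T \cup L$. $\square$

\medskip \noindent
Neither hyperbolic groups nor locally free groups contain $\mathbb{Z}^2$, whence:

\medskip \noindent
\textbf{Corollary 3.2:} \textit{A diagram group which is hyperbolic, or locally free, is free.}

\section{Some examples}

\noindent
The absence of $\mathbb{Z}^2$ was used only through Lemma 2.2(iii), which can often be checked by hand. The proof then computes the group. We write $[u]$ for the class of $u$ under $\sim$.

\medskip \noindent
\textbf{Proposition 4.1:} \textit{Suppose that $w$ is not rigid, and that $u$ or $v$ is rigid whenever $uv \sim w$. Then $D(\mathcal{P},w)$ is isomorphic to the fundamental group of a connected graph $\Gamma$ such that:}
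\begin{itemize}
\item \textit{the vertices of $\Gamma$ are the triples $([u],a,[v])$, where $uav \sim w$ has pivot $a$;}
\item \textit{the edges of $\Gamma$ are the triples $([x],p \to q,[y])$, where $p=q$ is in $\mathcal{R}$, $xpy \sim w$, $x$ is rigid and $xp$ is not.}
\end{itemize}

\noindent
\textbf{Proof.} By the proof of Lemma 2.5, the first triples index the components of $L$. Two edges are opposite in a square exactly when they have the form $(x,p \to q,y)$ and differ by one relation applied to $x$ or to $y$. So the second triples index the classes of identified non-lateral edges in the proof of Theorem 3.1. By Lemma 2.4, all edges of such a class join the same components of $L$, and this defines $\Gamma$. Contracting each component of $T \cap L$ turns $T$ into a spanning tree of $\Gamma$, and the basis found above consists of the edges of $\Gamma$ outside this tree. $\square$

\medskip \noindent
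As an illustration, we recover the ranks given in [Gen15, Examples 5.5 and 5.3].

\medskip \noindent
\textbf{Example 4.2:} Take $\mathcal{P}= \langle a,b,c,t \mid at=a, tb=b, bt=b, tc=c \rangle$ and $w=abc$, so that the vertices of $S(\mathcal{P},w)$ are the words $at^mbt^nc$. The complexes $S(\mathcal{P},a)$ and $S(\mathcal{P},c)$ are rays, so $at^m$ and $t^nc$ are rigid. The word $ab$ is not rigid. Indeed, the signed number of uses of $at \to a$ is a homotopy invariant of paths, and it is non-zero on the loop formed by the two edges from $atb$ to $ab$.

Thus Proposition 4.1 applies, and the pivot is always $b$. The graph $\Gamma$ has one vertex and the two edges $([a],tb \to b,[c])$ and $([a],bt \to b,[c])$. The group is free of rank two.

\medskip \noindent
\textbf{Example 4.3:} Take $\mathcal{P}= \langle a,b,c \mid ab=ba, ac=ca, bc=cb \rangle$ and $w=ab^mc^n$ with $m,n \geq 1$. Words which omit one of the three letters are known to be rigid [Gen15, Example 5.3]. The other words are not, because $S(\mathcal{P},abc)$ is a cycle of length six. Since $a$ occurs only once in $w$, Proposition 4.1 applies.

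The graph $\Gamma$ has $mn$ vertices with pivot $a$, $n$ with pivot $b$ and $m$ with pivot $c$. It has $mn$ edges for $ab \to ba$, given by $x \sim b^ic^j$ with $0 \leq i<m$ and $1 \leq j \leq n$, and likewise $mn$ edges for $ac \to ca$. It has $m+n-1$ edges for $bc \to cb$, given by $x \sim ab^ic^j$ with $0 \leq i<m$, $0 \leq j<n$ and $ij=0$. So the group is free of rank
\begin{center}
$(2mn+m+n-1)-(mn+m+n)+1=mn$.
\end{center}

\section*{References}
\addcontentsline{toc}{section}{References}

\noindent
When an arXiv identifier is given, statement numbers refer to the arXiv text.

\begin{itemize}
\item[$\text{[Gen15]}$] A. Genevois, \textit{Hyperbolic diagram groups are free}, arXiv:1505.02053 (2015). Journal version: Geom. Dedicata 188 (2017), 33--50.
\item[$\text{[Gen18]}$] A. Genevois, \textit{Hyperplanes of Squier's cube complexes}, Algebr. Geom. Topol. 18 (2018), 3205--3256; arXiv:1507.01667.
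\item[$\text{[Gen25]}$] A. Genevois, \textit{An introduction to diagram groups}, J. Comb. Algebra 9 (2025), 31--119; arXiv:2211.12068.
\item[$\text{[GS97]}$] V. Guba and M. Sapir, \textit{Diagram groups}, Mem. Amer. Math. Soc. 130 (1997), no. 620.
\item[$\text{[GS06]}$] V. Guba and M. Sapir, \textit{Diagram groups and directed 2-complexes: homotopy and homology}, J. Pure Appl. Algebra 205 (2006), 1--47; arXiv:math/0301225.
\end{itemize}

\end{document}
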